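\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\Dp}{\Diamond^{+}}
\newcommand{\Bp}{\Box^{+}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\GLt}{\mathbf{GL.3}}
\newcommand{\Kz}{\mathbf{K4.3Z}}
\newcommand{\Dz}{\mathbf{D4.3Z}}
\newcommand{\Sf}{\mathbf{S5}}
\newcommand{\Lin}{\mathsf{lin}}
\newcommand{\Barc}{\mathsf{bar}}
\newcommand{\Fst}{\mathsf{fst}}
\newcommand{\uf}{\mathfrak{u}}

\title{Finite axiomatization of $\mathbf{GL.3}\times\mathbf{S5}$ and of discrete linear time with $\mathbf{S5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\GLt\times\Sf$ and $\mathrm{Log}(\omega,<)\times\Sf$ are decidable, and are obtained from their commutators by adding two axioms. A third axiom yields the logics of the products of $\Sf$-frames with finite chains and with $(\omega,<)$ itself. The two commutators are decidable but Kripke incomplete. This answers questions raised in \cite[Sec.~5]{Kur17}.
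\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Products of modal logics describe two dimensions at once, such as time and knowledge, or time and individuals (see \cite{GS98,GKWZ03}). In particular, $\LL\times\Sf$ is the one-variable fragment of the predicate logic of $\LL$-frames with constant domains. Its evident axioms are those of the \emph{commutator} $[\LL,\Sf]$, which says that the two modalities commute. If they suffice, the product is called \emph{product matching}. This is so whenever $\LL$ is Kripke complete and Horn axiomatizable \cite[Thm.~5.9]{GKWZ03}.

Linear time falls outside that theorem. Over $(\omega,<)$, complete axiomatizations are known when the language has a next-time operator \cite{HMV04,WZ02}. Without one, products of linear logics can behave badly: although $\mathbf{K4.3}\times\Sf$ is decidable \cite{Rey97}, $\mathbf{K4.3}\times\KK$ is not finitely axiomatizable \cite{KM12}. We consider two discrete linear logics, the logic $\GLt$ of converse well-orders and the logic $\Dz$ of $(\omega,<)$. Let $\LL$ be either of them. Neither $[\LL,\Sf]$ nor $\LL\times\Sf$ has the finite model property \cite{Kur17}. Kurucz \cite[Sec.~5]{Kur17} pointed out that $\Dz\times\Sf$ differs from the logic of products with $(\omega,<)$ itself, and asked:
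\begin{enumerate}[label=(Q\arabic*)]
\item Are $[\LL,\Sf]$ and $[\LL,\KK]$ Kripke complete?
\item Are $\LL\times\Sf$ and $[\LL,\Sf]$ decidable?
\end{enumerate}

We answer (Q1) negatively and (Q2) positively. We also give finite axiomatizations of $\GLt\times\Sf$, of $\Dz\times\Sf$, and of the logics of the products of $\Sf$-frames with finite chains and with $(\omega,<)$. The last of these is one-variable first-order temporal logic with ``always in the future'' as its only temporal operator. To our knowledge, none of the four was known to be finitely axiomatizable. The Kripke incomplete commutators found in \cite{GKWZ05} are undecidable, and their incompleteness comes from a complexity argument that is unavailable here.

One ingredient, used mainly for the commutators, comes from Bezhanishvili and Khan \cite{BK25}, who showed that $\mathbf{GL}\times\Sf$ is product matching and axiomatized $\mathbf{Grz}\times\Sf$. They refine selective filtration \cite{Fin74} by selecting \emph{strongly maximal} points, which are maximal at the level of whole $\Sf$-clusters. This bounds the depth of the selected frame, while its clusters may become infinite in order to satisfy the Barcan formula. (For a related selection in expanding products, see \cite{CFJS26}.) For $\GLt\times\Sf$ no bound on depth is possible. We show that selecting the last occurrence of each kind of cluster bounds instead the \emph{nesting of limits}. In the commutators, only strongly maximal points can be used for this purpose. Two new axioms allow all maximal points to be used, and the selected structure then unfolds into a product. A third axiom removes the limits and restores finite depth between any two instants.

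We also use the states and runs of the quasimodel technique \cite{HWZ00,GKWZ03}. Our treatment of limits is in the spirit of B\"uchi's automata on ordinals \cite{Buc65}, and of Doets's passage from definably well-ordered to well-ordered models \cite{Doe89}.

Section~\ref{sec:prelim} introduces the logics and the axioms. Section~\ref{sec:incomplete} answers (Q1). In Section~\ref{sec:selection} we select a finite certificate for each consistent formula. In Section~\ref{sec:main} we turn certificates into models, obtain the axiomatizations, answer (Q2), and draw a consequence for predicate logic.

\section{Preliminaries}\label{sec:prelim}

Our language has modalities $\Diamond$ and $\exists$, with duals $\Box$ and $\forall$. In a frame $(X,R,E)$ they are interpreted by $R$ and $E$. We write $R[x]$ for the set of $R$-successors of $x$, and abbreviate
\[
\Dp\alpha=\alpha\vee\Diamond\alpha,\qquad \Bp\alpha=\alpha\wedge\Box\alpha,\qquad \ell\alpha=\alpha\wedge\Box\neg\alpha .
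\]
Thus $\ell\alpha$ says that $\alpha$ holds for the last time.

\begin{defn}\label{def:linear}
$\Kz$ is the normal modal logic axiomatized by
\[
\Diamond\Diamond p\to\Diamond p,\qquad
\Diamond p\wedge\Diamond q\to\Diamond(p\wedge\Dp q)\vee\Diamond(q\wedge\Dp p),\qquad
\mathsf Z:\ \Diamond p\wedge\Diamond\Box\neg p\to\Diamond\ell p .
\]
Adding L\"ob's axiom $\Diamond p\to\Diamond\ell p$ gives $\GLt$, and adding $\Diamond\top$ gives $\Dz$.
\end{defn}

It is well known that $\Dz=\mathrm{Log}(\omega,<)$ (see, e.g., \cite{Gol92}). The first two axioms say that $R$ is transitive and \emph{weakly connected}, that is, any two distinct points of $R[x]$ are $R$-comparable. Such a frame validates $\mathsf Z$ iff $U\subseteq R[x]$ is a strict converse well-order whenever some point of $R[x]$ sees no point of $U$. Hence converse well-orders are $\GLt$-frames, and $\omega$-sums of nonempty converse well-orders are $\Dz$-frames. \emph{From now on, $\LL$ is $\GLt$ or $\Dz$.}

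\begin{defn}[see \cite{GKWZ03}]
Let $\mathbf M$ be a unimodal logic.
\begin{enumerate}
\item The \emph{product} of a frame $(T,R)$ with a nonempty set $I$ is the frame on $T\times I$ in which $R$ acts on the first coordinate, and $E$ relates the points with equal first coordinates. Elements of $T$ are \emph{instants} and elements of $I$ are \emph{individuals}. The logic of all such products with $(T,R)\models\mathbf M$ is $\mathbf M\times\Sf$.
\item The \emph{commutator} $[\mathbf M,\KK]$ is the least normal bimodal logic containing $\mathbf M$ for $\Diamond$ together with $\exists\Diamond p\to\Diamond\exists p$, $\Diamond\exists p\to\exists\Diamond p$, and $\Diamond\forall p\to\forall\Diamond p$. Adding $\Sf$ for $\exists$ gives $[\mathbf M,\Sf]$.
\end{enumerate}
\end{defn}

These three axioms are Sahlqvist and correspond, in order, to the following conditions.
\begin{itemize}
\item[(LC)] If $xEyRz$, then $xRuEz$ for some $u$.
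\item[(RC)] If $xRyEz$, then $xEuRz$ for some $u$.
\item[(CR)] If $xRy$ and $xEz$, then $yEu$ and $zRu$ for some $u$.
\end{itemize}
Over $\Sf$ the third axiom follows from the first. When $E$ is an equivalence relation, we call its classes \emph{clusters}.

\begin{defn}\label{def:axioms}
Consider the formulae
\begin{align*}
\Lin&=\Box(\Dp p\to\forall a)\wedge\exists\bigl(\Box(\Dp q\to\forall b)\wedge\Diamond(\Dp q\wedge\neg\forall a)\bigr)\to\Box(\Dp p\to\forall b),\\
\Barc&=\Box(\Diamond p\to\forall a)\wedge\Diamond\bigl(p\wedge\exists(q\wedge\Bp b)\bigr)\to\exists\bigl(\Diamond(q\wedge\Bp b)\wedge\Box(\forall a\vee b)\bigr),\\
\Fst&=\Diamond\exists\ell p\to\exists\bigl(\Diamond\ell p\wedge\Box(\Diamond p\to\forall\neg\ell p)\bigr).
\end{align*}
Put $\LL^{\mathsf c}=[\LL,\Sf]$, $\LL^{\mathsf o}=\LL^{\mathsf c}+\Lin+\Barc$, and $\LL^{\mathsf f}=\LL^{\mathsf o}+\Fst$. The superscript (for commutator, ordinal, finite) is called the \emph{mode}.
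\end{defn}

Informally, $\Lin$ says that stretches of time marked off by two individuals are nested. The formula $\Barc$ is a Barcan formula that keeps track of what happens on the way to the witness, and $\Fst$ provides a first instant at which some individual satisfies $\ell p$.

\begin{lem}\label{lem:sound}
$\Lin$ and $\Barc$ are valid in all products with a transitive and weakly connected first factor. $\Fst$ is valid in all products whose first factor is a strict well-order.
\end{lem}

\begin{proof}
Suppose the antecedent in question holds at $(u,i)$. All instants below lie in $R[u]$.

For $\Lin$, let $j$ witness the second conjunct, with $(v,j)\models\Dp q\wedge\neg\forall a$. Let $(w,i)\models\Dp p$. If $v=w$ or $vRw$, then $(v,i)\models\Dp p$, so $\forall a$ holds at $v$, which is false. Hence $wRv$. Thus $(w,j)\models\Dp q$, and $\forall b$ holds at $w$.

For $\Barc$, let $(v,i)\models p$ and $(v,j)\models q\wedge\Bp b$. If $wRv$, then $(w,i)\models\Diamond p$, so $\forall a$ holds at $w$. Otherwise $(w,j)\models b$. Thus $j$ witnesses the consequent.

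For $\Fst$, let $v$ be the first instant after $u$ at which $\exists\ell p$ holds, and let $(v,j)\models\ell p$. If $(w,j)\models\Diamond p$, then $w$ precedes $v$, so $\forall\neg\ell p$ holds at $w$.
\end{proof}

\section{Kripke incompleteness of the commutators}\label{sec:incomplete}

To show that a formula is consistent with a commutator, we use models in which the future of a point may be given by an ultrafilter. They will be needed again in Section~\ref{sec:main}.

\begin{defn}
\begin{enumerate}
\item An \emph{$\LL$-space} is a set $X$ with an equivalence relation $E$ and an operator $\Diamond$ on $\mathcal P(X)$ such that the algebra $(\mathcal P(X),\Diamond,\exists)$, where $\exists U=E[U]$, validates $[\LL,\Sf]$.
\item A \emph{front} of $X$ is a nonempty set $\mathcal F$ of ultrafilters on $X$ such that, for each nonempty $U\subseteq X$:
\begin{itemize}
\item[(F1)] $\Dp U$ belongs to some member of $\mathcal F$;
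\item[(F2)] $\Dp\exists U$ belongs to every member of $\mathcal F$.
\end{itemize}
\item An $\LL$-space $Y\supseteq X$ \emph{extends} $X$ if $U\mapsto U\cap X$ is a homomorphism of the algebras, and $Y\setminus X\subseteq\Diamond\exists U$ for each nonempty $U\subseteq X$.
\end{enumerate}
For $\LL=\GLt$ we also admit the empty space, with a front whose only member is the empty family.
\end{defn}

Extension is transitive. The union of a chain of extensions $X_0\subseteq X_1\subseteq\cdots$, with $\Diamond U=\bigcup_n\Diamond_n(U\cap X_n)$, is an $\LL$-space extending each $X_n$. Indeed, the restrictions to the $X_n$ are homomorphisms that jointly separate sets.

\begin{lem}\label{lem:add}
Let $\mathcal F$ be a front of an $\LL$-space $X$, let $C$ be disjoint from $X$, and let $x\mapsto\uf_x$ map $C$ onto $\mathcal F$. Make $C$ a new cluster, and for $U\subseteq X\cup C$ put
\[
\Diamond'U=\Diamond(U\cap X)\cup\{x\in C\mid\Dp(U\cap X)\in\uf_x\}.
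\]
Then $X\cup C$ is an $\LL$-space extending $X$, and the principal ultrafilters at the points of $C$ form a front of it.
\end{lem}

\begin{proof}
The case $X=\varnothing$ is clear. Otherwise, $\Diamond'$ preserves finite unions and restriction to $X$ is a homomorphism, so it suffices to check the axioms at $x\in C$. There $\Diamond\alpha$ holds iff the truth set of $\Dp\alpha$ in $X$ belongs to $\uf_x$. Each axiom of $\LL$ in Definition~\ref{def:linear} is a Boolean combination of formulae $\Diamond\alpha$, and remains a theorem of $\LL$ when these outermost diamonds are replaced by $\Dp$. For instance, $\Dp p\wedge\Dp\Box\neg p$ implies $\Dp\ell p$: use $\mathsf Z$ if $\Diamond p$ holds, and note that $\ell p$ holds otherwise. Hence the axioms of $\LL$ hold at $x$.

By (F1), $x\in\exists\Diamond'U$ iff $U\cap X\neq\varnothing$. By (F2), $x\in\Diamond'\exists U$ iff $U\cap X\neq\varnothing$. This gives commutativity and the extension property. It also gives (F1) and (F2) for the new front when $U$ meets $X$, and both are trivial when $U$ meets $C$.
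\end{proof}

\begin{thm}\label{thm:incomplete}
Every logic between $[\Kz,\KK]$ and $[\LL,\Sf]$ is Kripke incomplete. In particular, $[\LL,\KK]$ and $[\LL,\Sf]$ are Kripke incomplete, and $\LL\times\Sf$ is not product matching.
\end{thm}

\begin{proof}
Write $\pi=p\wedge b$, and let $\kappa$ be the conjunction of
\begin{gather*}
\Box(\forall a\vee\forall\neg a),\qquad\Box(\forall b\vee\forall\neg b),\qquad\Diamond\Box\forall\neg b,\\
\exists\bigl(\Diamond\pi\wedge\Box(\Dp\pi\to a)\bigr),\qquad\exists\bigl(\Diamond\pi\wedge\Box(\Dp\pi\to\neg a)\bigr).
\end{gather*}
It suffices to show that $\kappa$ is consistent with $[\LL,\Sf]$ but is satisfied in no frame for $[\Kz,\KK]$.

Let $X$ be the product of $(\omega,>)$ with $\omega$, where the instant $0$ is made reflexive if $\LL=\Dz$. At $(n,i)$, let $p$ hold iff $n=i$, let $a$ hold iff $n$ is even, and let $b$ hold iff $n>0$. The ultrafilters containing none of the sets $\{0,\dots,n\}\times\omega$ form a front. Add a cluster $C$ by Lemma~\ref{lem:add}. The first three conjuncts hold throughout $C$. The fourth is witnessed by any $x\in C$ with $\{(n,n)\mid n>0\text{ is even}\}\in\uf_x$, and the fifth likewise with odd $n$. Thus $\kappa$ is consistent.

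Now suppose that $r\models\kappa$ in a frame for $[\Kz,\KK]$, and let $x,y\in E[r]$ witness the last two conjuncts. Let $N_r$ be the set of points of $R[r]$ satisfying $\forall b$. Let $N_x$ and $N_y$ be the sets of points of $R[x]$ and $R[y]$ satisfying $b$. Some point of $R[r]$ satisfies $\Box\forall\neg b$. By (CR) and (LC), both $R[x]$ and $R[y]$ contain a point satisfying $\Box\neg b$. By $\mathsf Z$, each of the three sets is therefore a strict converse well-order. Give each of its points its ordinal rank in that set, the last point having rank $0$.

Let $uEw$, where $u\in N_r\cup\{r\}$ and $w\in N_x\cup\{x\}$. By (CR), each point of $N_r\cap R[u]$ is $E$-related to a point of $N_x\cap R[w]$. By (LC) and the second conjunct, each point of $N_x\cap R[w]$ arises in this way. By induction, $E$-related points of $N_r$ and $N_x$ have equal ranks. Taking $u=r$ and $w=x$, we see that the same ranks occur in both sets. The same holds for $N_y$.

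Choose $\pi$-points in $N_x$ and $N_y$, and let $u\in N_r$ have the larger of their ranks. Then $u$ has $E$-successors in $N_x$ and in $N_y$, and both satisfy $\Dp\pi$. One satisfies $a$ and the other $\neg a$, contradicting the first conjunct.
\end{proof}

\section{Selective filtration for linear time}\label{sec:selection}

Fix $\LL$, a mode, and a finite set $\Sigma$ of formulae closed under subformulae. We work in the canonical model of the corresponding logic. By Sahlqvist's theorem, $R$ is transitive and weakly connected, $E$ is an equivalence relation, and (LC) and (RC) hold.

\subsection{Maximal points and states}

A formula is \emph{saturated} if its truth set is a union of clusters. Saturated formulae are closed under the Boolean connectives and, by (LC), under $\Diamond$.

\begin{defn}
A point is \emph{maximal} if it satisfies $\ell\mu$ for some formula $\mu$, and \emph{strongly maximal} if $\mu$ can be taken saturated. A point is \emph{marked} if it is strongly maximal (in mode $\mathsf c$) or maximal (in modes $\mathsf o$ and $\mathsf f$). We call $\mu$ its \emph{marker}; in mode $\mathsf c$ markers are required to be saturated.
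\end{defn}

Our strongly maximal points are the irreflexive strongly maximal points of saturated definable sets in the sense of \cite{BK25}. The next lemma allows us to treat the three modes together.

\begin{lem}\label{lem:instances}
In every mode, the instances of $\Lin$ in which $p,q$ are replaced by markers, and those of $\Barc$ in which $p$ is replaced by a marker, hold at all points.
\end{lem}

\begin{proof}
Only mode $\mathsf c$ needs an argument. Suppose the antecedent holds at $x$. For $\Lin$, the formula under $\exists$ is saturated, so it holds at $x$ itself, and the proof of Lemma~\ref{lem:sound} can be carried out in $R[x]$. For $\Barc$, take $xRzEw$ with $z\models p$ and $w\models q\wedge\Bp b$. By (RC) there is $y\in E[x]$ with $yRw$. By saturation, $w\models p$ and $y\models\Box(\Diamond p\to\forall a)$. The proof of Lemma~\ref{lem:sound} can now be carried out in $R[y]$.
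\end{proof}

For $xRe$, put $(x,e)=\{y\mid xRyRe\}$ and $(x,e]=(x,e)\cup\{e\}$.

\begin{lem}\label{lem:last}
Let $xRe$, where $e$ has marker $\mu$, and let $\gamma$ be saturated.
\begin{enumerate}
\item $(x,e)=\{y\in R[x]\mid y\models\Diamond\mu\}$ and $(x,e]=\{y\in R[x]\mid y\models\Dp\mu\}$.
\item If $\gamma$ holds somewhere in one of these two intervals, then that interval contains a marked $\gamma$-point seeing no $\gamma$-point of the interval. We call it the \emph{last} $\gamma$-point of the interval.
\item If $(x,e)\neq\varnothing$, then $(x,e)=(x,g]$ for some marked $g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from transitivity, weak connectedness, and $e\models\ell\mu$. For (2), apply $\mathsf Z$ at $x$ to $\gamma\wedge\Diamond\mu$ or $\gamma\wedge\Dp\mu$; neither formula holds in $R[e]$. For (3), take $\gamma=\top$.
\end{proof}

\begin{defn}
A \emph{value} is a subset of $\Sigma$, and a \emph{profile} is a nonempty set of values. A \emph{type} is a pair $(t,d)$ of subsets of $\Sigma$ such that $t$ respects the Boolean connectives and, for $\Diamond\alpha\in\Sigma$, we have $\Diamond\alpha\in t$ iff $\alpha\in d$. A \emph{state} is a nonempty set $s$ of types such that, for $\exists\alpha\in\Sigma$ and $(t,d)\in s$, we have $\exists\alpha\in t$ iff $\alpha\in t'$ for some $(t',d')\in s$. Put
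\[
D(s)=\{d\mid(t,d)\in s\},\qquad D^+(s)=\{t\cup d\mid(t,d)\in s\}.
\]
A value $d$ \emph{rests} in $s$ if $(t,d)\in s$ for some $t\subseteq d$, and \emph{moves} in $s$ if $(t,d)\in s$ for some $t\not\subseteq d$. It may do both.
\end{defn}

The type of a point $x$ is given by $t(x)=\{\alpha\in\Sigma\mid x\models\alpha\}$ and $d(x)=\{\alpha\in\Sigma\mid x\models\Diamond\alpha\}$. We put $d^+(x)=t(x)\cup d(x)$. The types occurring in $E[x]$ form a state $s(x)$. We write $D(x)$ and $D^+(x)$ for its two profiles, and $s[P]$ for the set of states of the points of $P$. For each set $S$ of states there is a saturated formula $\chi_S$ true exactly at the points whose state is in $S$. We write $\chi_s$ for $\chi_{\{s\}}$.

\begin{lem}\label{lem:path}
If $uRw$, then there is a chain $u=u_0Ru_1R\cdots Ru_n=w$, with $n\geq1$, such that $d(u_i)=d^+(u_{i+1})$ for all $i<n$. Moreover, each of $u_1,\dots,u_{n-1}$ satisfies $\ell\alpha$ for some $\alpha\in\Sigma\setminus d^+(w)$.
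\end{lem}

\begin{proof}
For each $\alpha\in d(u)\setminus d^+(w)$, axiom $\mathsf Z$ gives $e_\alpha\in R[u]$ satisfying $\ell\alpha$. By weak connectedness, $e_\alpha Rw$. List the distinct points $e_\alpha$ in $R$-order as $u_1,\dots,u_{n-1}$. Transitivity gives $d^+(u_{i+1})\subseteq d(u_i)$. Conversely, if $\alpha\in d(u_i)$, then either $\alpha\in d^+(w)$ or $e_\alpha=u_j$ for some $j>i$. In both cases $\alpha\in d^+(u_{i+1})$.
\end{proof}

\subsection{Selection between two points}

We record the outcome of the selection in a finite calculus. The intended meaning of $D\Rightarrow_SD'$ is that a future with profile $D$ can be prefixed by a stretch of time, using only states from $S$, so as to obtain a future with profile $D'$.

\begin{defn}\label{def:calculus}
The relations $\Rightarrow_S$, where $S$ ranges over sets of states, are the least reflexive and transitive relations on profiles closed under the following rules.
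\begin{itemize}
\item[] \emph{Step.} $D(s)\Rightarrow_SD^+(s)$ for $s\in S$.
\item[] \emph{Limit} (modes $\mathsf o$ and $\mathsf c$ only). $D(s)\Rightarrow_SD$ whenever $s\in G\subseteq S$ and:
\begin{itemize}
\item[(L1)] $D^+(s')\Rightarrow_GD(s'')$ for all $s',s''\in G$;
\item[(L2)] $D$ contains each $d\in\bigcap_{s'\in G}D(s')$ that moves in no state of $G$;
\item[(L3)] in mode $\mathsf o$, each $d\in D$ rests in every state of $G$; in mode $\mathsf c$, $D\subseteq\bigcup_{s'\in G}D^+(s')$.
\end{itemize}
\end{itemize}
We omit $S$ when it is the set of all states.
\end{defn}

Clearly $\Rightarrow_S$ grows with $S$. To find the set $G$ in the limit rule, we look at the states that immediately follow a cluster.

\begin{defn}
An \emph{initial set} of a cluster $C$ is a set $s[(y,e]]$ with $y\in C$ and $e\in R[y]$ marked. We call $C$ a \emph{limit cluster} if $(y,e)\neq\varnothing$ for all such $y$ and $e$.
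\end{defn}

Initial sets are nonempty. By Lemma~\ref{lem:last}(3), $s[(y,e)]$ is also an initial set if it is nonempty.

\begin{lem}\label{lem:initial}
Suppose that $C=E[x]$ has an initial set.
\begin{enumerate}
\item $C$ has a least initial set $G$.
\item If $y\in C$ and $e\in R[y]$ is marked, then each $d\in D^+(e)$ belongs to $D(x)$ or moves in a state of $s[(y,e)]$.
\item $D(x)\subseteq\bigcup_{s\in G}D^+(s)$.
\item If $y\in C$, $e\in R[y]$ is marked, and $(y,e)=\varnothing$, then $G=\{s(e)\}$ and $D(x)=D^+(e)$.
\item In modes $\mathsf o$ and $\mathsf f$, if $C$ is a limit cluster, then each $d\in D(x)$ rests in every state of $G$.
\item In mode $\mathsf f$, if $C$ is a limit cluster, then no value moves in a state of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A=s[(y,e]]$ and $B=s[(y',e']]$ be initial sets with markers $\mu$ and $\mu'$, and suppose $B\not\subseteq A$. The antecedent of $\Lin$ holds at $y$ with $\mu,\mu',\chi_A,\chi_B$ in place of $p,q,a,b$. Its consequent says that $A\subseteq B$. So the initial sets form a finite chain.

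(2) Let $\mu$ be a marker of $e$, and put
\[
A=s[(y,e)],\qquad\theta=\bigwedge_{\alpha\in d}\Dp\alpha,\qquad\rho=\bigwedge_{\alpha\in\Sigma\setminus d}\neg\alpha .
\]
A point $w$ satisfies $\theta\wedge\Bp\rho$ iff $d^+(w)=d$. Apply $\Barc$ at $y$ with $\mu,\theta,\chi_A,\rho$ in place of $p,q,a,b$. We obtain $y'\in C$ and $w\in R[y']$ with $d^+(w)=d$ and $y'\models\Box(\chi_A\vee\rho)$. Take the chain from $y'$ to $w$ given by Lemma~\ref{lem:path}, so that $d(u_{n-1})=d$. If $n=1$, then $d\in D(x)$. If $n>1$, then $t(u_{n-1})\not\subseteq d$. So $d$ moves in $s(u_{n-1})$, and this state is in $A$ because $\rho$ fails at $u_{n-1}$.

(3) and (5). Let $d=d(y)$ with $y\in C$. In mode $\mathsf c$, the formulae $\Diamond\ell\mu$ and $\Diamond(\Dp\mu\wedge\chi_s)$ are saturated for every marker $\mu$. Hence $G=s[(y,e]]$ for some marked $e\in R[y]$. Lemma~\ref{lem:path} gives $u_1\in(y,e]$ with $d^+(u_1)=d$, as required.

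In the other modes, let $s\in G$. By (LC), some $w\in R[y]$ has state $s$. Take the chain from $y$ to $w$, so that $d^+(u_1)=d$. If $u_1$ is not maximal, then $u_1=w$ and $t(w)\subseteq d(w)$. Thus $d$ rests in $s$, and $d\in D^+(s)$. If $u_1$ is maximal, then $s\in s[(y,u_1]]$ by (1). Every $z\in(y,u_1]$ has $d^+(z)=d$, so $d\in D^+(s)$. If moreover $C$ is a limit cluster, then $s\in s[(y,u_1)]$. Every $z\in(y,u_1)$ has $d(z)=d^+(z)=d$, so $d$ rests in $s$.

(4) Here $\{s(e)\}$ is an initial set, so it is $G$. The two inclusions follow from (2) and (3).

(6) Suppose $(t,d)\in s\in G$ and $\alpha\in t\setminus d$. Then $x\models\Diamond\exists\ell\alpha$. By $\Fst$, there are $y\in C$ and $e\in R[y]$ such that $e\models\ell\alpha$ and $\forall\neg\ell\alpha$ holds throughout $(y,e)$. Thus $s[(y,e)]$ is an initial set omitting $s$, contrary to (1).
\end{proof}

\begin{thm}[Selection]\label{thm:selection}
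If $xRe$, $e$ is marked, and $s[(x,e)]\subseteq S$, then $D^+(e)\Rightarrow_SD(x)$.
\end{thm}

\begin{proof}
We use induction on $|S|$. Call a point $y$ \emph{good} if $D^+(e)\Rightarrow_SD(y)$. This depends only on $s(y)$, so it is expressed by a saturated formula. Suppose $x$ is not good. If $(x,e)$ contains points that are not good, replace $x$ by the last of them. We may therefore assume that every point of $(x,e)$ is good. By Lemma~\ref{lem:initial}(4), $(x,e)\neq\varnothing$.

Let $G$ be the least initial set of $C=E[x]$. Then $G\subseteq s[(x,e)]\subseteq S$, so $D^+(e)\Rightarrow_SD(s)$ for all $s\in G$. We reach a contradiction by showing that $D(s)\Rightarrow_GD(x)$ for some $s\in G$.

If $C$ is not a limit cluster, this follows from Lemma~\ref{lem:initial}(4) and the step rule. So let $C$ be a limit cluster, and write $G=s[(y,g]]$ with $y\in C$ and $g$ marked. For $s\in G$, let $g_s$ be the last $\chi_s$-point of $(y,g]$. Then $s[(y,g_s)]$ is an initial set contained in $G$, so
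\begin{equation}\label{eq:germ}
s[(y,g_s)]=G.
\end{equation}
By Lemma~\ref{lem:initial}(2), it follows that
\begin{equation}\label{eq:moves}
\text{for each $s\in G$, every $d\in D^+(s)$ belongs to $D(x)$ or moves in a state of $G$.}
\end{equation}

In mode $\mathsf f$ no value moves in a state of $G$. Hence $D(s)=D^+(s)\subseteq D(x)\subseteq D(s)$ for $s\in G$, by \eqref{eq:moves} and Lemma~\ref{lem:initial}(5), and we are done.

In the other modes we verify the premises of the limit rule for $G$ and $D(x)$. Condition (L3) is Lemma~\ref{lem:initial}(3) or (5). A value as in (L2) rests in every $s\in G$, so it belongs to $D^+(s)$, and hence to $D(x)$ by \eqref{eq:moves}. For (L1), fix $s\in G$ and put
\[
A=\{s'\in G\mid D^+(s)\Rightarrow_GD(s')\}.
\]
Suppose $A\neq G$. By \eqref{eq:germ}, there is a last point $z$ of $(y,g_s)$ whose state is not in $A$. Then $s[(z,g_s)]\subseteq A$ and $|A|<|S|$. The induction hypothesis gives $D^+(s)\Rightarrow_AD(z)$. Since $s(z)\in G$, this yields $s(z)\in A$, a contradiction. Thus (L1) holds, and the limit rule applies.
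\end{proof}

\subsection{Selection in the remote future}

It remains to describe the profiles from which a derivation may start. For a set $H$ of states, let $\Gamma_H$ be the finite graph whose vertices are the triples $(s,t,d)$ with $(t,d)\in s\in H$. It has an edge from $(s,t,d)$ to $(s',t',d')$ iff $d=t'\cup d'$. A \emph{trace} is an infinite path $(s_n,t_n,d_n)_{n<\omega}$ in which every state of $H$ occurs infinitely often and $d_n=\bigcup_{m>n}t_m$ for all $n$. Prefixing a finite path to a trace gives a trace.

\begin{defn}\label{def:certificate}
For $\LL=\GLt$, the only \emph{basic} profile is $\{\varnothing\}$. For $\LL=\Dz$, a profile $D$ is \emph{basic} if some nonempty set $H$ of states satisfies the following conditions.

In modes $\mathsf o$ and $\mathsf f$:
\begin{itemize}
\item[(B1)] $D=D(s)$ for some $s\in H$, and $D^+(s')\Rightarrow_HD(s'')$ for all $s',s''\in H$;
\item[(B2)] if $\alpha\in d\in D$, then some state of $H$ contains a type $(t,d')$ with $t\cup d'=d$ such that $\alpha\in t$ or $d'\neq d$.
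\end{itemize}

In mode $\mathsf c$:
\begin{itemize}
\item[(C1)] every vertex of $\Gamma_H$ begins a trace;
\item[(C2)] for each $s\in H$, every vertex is reachable by a path of positive length from a vertex with state $s$;
\item[(C3)] $D\subseteq\bigcup_{s\in H}D^+(s)$, and every vertex is reachable, possibly in zero steps, from a vertex $(s,t,d)$ with $t\cup d\in D$.
\end{itemize}

A \emph{certificate} for $\varphi\in\Sigma$ consists of a basic profile $D$ and a state $s^*$ such that $D\Rightarrow D(s^*)$ and $\varphi\in t$ for some $(t,d)\in s^*$.
\end{defn}

\begin{thm}\label{thm:certificate}
Every consistent $\varphi\in\Sigma$ has a certificate.
\end{thm}

\begin{proof}
Let $x\models\varphi$ and $s^*=s(x)$. First let $\LL=\GLt$. If $x\models\Box\bot$, then $D(x)=\{\varnothing\}$. Otherwise L\"ob's axiom gives a strongly maximal $e\in R[x]$ satisfying $\ell\top$, and Theorem~\ref{thm:selection} yields $\{\varnothing\}=D(e)\Rightarrow D^+(e)\Rightarrow D(x)$.

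Now let $\LL=\Dz$, and put $H=\{s\mid x\models\Box\Diamond\chi_s\}$. For each $s\notin H$, some point of $R[x]$ satisfies $\Box\neg\chi_s$. Since there are finitely many states, seriality and weak connectedness give $x\models\Diamond\Box\chi_H$. If $x\models\Box\chi_H$, put $z=x$. Otherwise $\mathsf Z$ gives a strongly maximal $z\in R[x]$ satisfying $\ell\neg\chi_H$. In both cases $D(z)\Rightarrow D(x)$, using Theorem~\ref{thm:selection} in the second. Moreover, $z$ satisfies $\Box\chi_H$ and $\Box\Diamond\chi_s$ for all $s\in H$. In particular, $H\neq\varnothing$. It suffices to derive $D(z)$ from a basic profile.

Put $Y=E[R[z]]$. By (LC), $R[y]\subseteq Y$ for all $y\in Y\cup E[z]$. By saturation, $s[Y]=H$ and every point of $Y$ satisfies $\Diamond\chi_s$ for all $s\in H$. By (RC), every point of $Y$ has a predecessor in $E[z]$, and
\begin{equation}\label{eq:pred}
\text{for $s,s'\in H$, each type in $s'$ is that of some $w\in Y$ with state $s'$ and a predecessor in $Y$ with state $s$.}
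\end{equation}

\emph{Mode $\mathsf c$.} We show that $D(z)$ is basic. Lemma~\ref{lem:path} turns each pair $uRw$ in $Y$ into a path of positive length in $\Gamma_H$, so \eqref{eq:pred} gives (C2). Applying that lemma to pairs $uRw$ with $u\in E[z]$, and discarding $u$ from the chain, gives (C3). For (C1), let $w\in Y$ and choose $w'\in R[w]$ with $d(w')$ minimal. Every $u\in R[w']$ has $d(u)=d^+(u)=d(w')$. So there is an infinite $R$-chain from $w'$ that meets each state of $H$ and each formula of $d(w')$ infinitely often. It determines a trace, to which we prefix a path from $w$ to $w'$.

\emph{Modes $\mathsf o$ and $\mathsf f$.} We show that $D(s)$ is basic for every $s\in H$. For (B2), choose $u\in Y$ with $d(u)=d$ and $w\in R[u]$ with $w\models\alpha$. In the chain from $u$ to $w$, take the least $j\geq1$ such that $j=n$ or $d(u_j)\neq d$. The type of $u_j$ is as required.

For (B1), let $s',s''\in H$. Suppose first that some value moves in a state of $H$. That state contains a type with $\alpha\in t\setminus d$ for some $\alpha$. Choose an $R$-chain in $R[z]$ passing through $s''$, $s'$, and that state, and apply (RC) twice. We obtain $uRvRe$ in $Y$ with $s(u)=s''$, $s(v)=s'$, and $e\models\ell\alpha$. Let $g$ be the last $\chi_{s'}$-point of $(u,e)$. Theorem~\ref{thm:selection}, applied to $uRg$, gives $D^+(s')\Rightarrow_HD(s'')$. Suppose instead that no value moves in a state of $H$. Then $d=d^+$ on $Y$, so by Lemma~\ref{lem:path} values are constant along $R$ in $Y$. By \eqref{eq:pred}, $D^+(s')=D(s')=D(s'')$.

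Finally, if some $y\in E[z]$ has a maximal successor $e$, then $s(e)\in H$ and $D(e)\Rightarrow D^+(e)\Rightarrow D(z)$ by Theorem~\ref{thm:selection}. Otherwise Lemma~\ref{lem:path} gives $d(y)=d^+(w)$ whenever $y\in E[z]$ and $yRw$. By (LC) and (RC), $D(w)\Rightarrow D^+(w)=D(z)$ for any $w\in R[z]$.
\end{proof}

\section{Axiomatization and decidability}\label{sec:main}

We now build models from certificates: product models in modes $\mathsf o$ and $\mathsf f$, and $\LL$-spaces in mode $\mathsf c$.

\begin{defn}
Let $D,D'$ be profiles and $(s_\xi)_{\xi<\lambda}$ an ordinal-indexed sequence of states. A \emph{run} consists of values $(d_\xi)_{\xi\leq\lambda}$ and sets $(t_\xi)_{\xi<\lambda}$ such that
\[
d_0\in D,\qquad d_\lambda\in D',\qquad(t_\xi,d_\xi)\in s_\xi\ \ (\xi<\lambda),\qquad d_\xi=d_0\cup\bigcup_{\eta<\xi}t_\eta\ \ (\xi\leq\lambda).
\]
The run \emph{begins} with $d_0$, \emph{ends} with $d_\lambda$, and is \emph{constant} if $d_0=d_\lambda$. The sequence is a \emph{block from $D$ to $D'$} if each member of $D$ begins a run, each member of $D'$ ends a run, and each type in $s_\xi$ occurs at position $\xi$ in some run.
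\end{defn}

Two runs with the same value at $\xi$ can be \emph{spliced}, by following the first below $\xi$ and the second from $\xi$ on.

\begin{lem}\label{lem:blocks}
In modes $\mathsf o$ and $\mathsf f$, if $D\Rightarrow_SD'$, then there is a block from $D$ to $D'$ with all states in $S$. In mode $\mathsf f$ it is finite.
\end{lem}

\begin{proof}
We use induction on the derivation. The empty sequence, one-term sequences, and concatenation account for reflexivity, the step rule, and transitivity. Suppose that $D(s)\Rightarrow_SD'$ is obtained by the limit rule from $G$. By (L1), the induction hypothesis, and concatenation, there is a block $B$ from $D(s)$ to $D(s)$ whose set of states is exactly $G$.

Each $d\in D(s)\setminus D'$ begins a nonconstant run of $B$. Indeed, take any run beginning with $d$. If it is constant, then $d\in D(s')$ for all $s'\in G$. By (L2), some state of $B$ contains a type $(t,d)$ with $t\not\subseteq d$. Splice the constant run with a run through this type. On the other hand, by (L3), each $d\in D'$ begins a constant run of $B$.

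Let $B^\omega$ consist of $\omega$ consecutive copies of $B$. A run of one copy can be extended to the earlier copies since $B$ is a block. It can be extended to the later ones by increasing its value until it lies in $D'$, which happens since $\Sigma$ is finite, and keeping it constant afterwards. Each $d\in D'$ ends a constant run. Thus $B^\omega$ is a block from $D(s)$ to $D'$.
\end{proof}

\begin{lem}\label{lem:product}
If $\varphi$ has a certificate in mode $\mathsf o$ or $\mathsf f$, then $\varphi$ is satisfied in a product whose first factor $T$ is an $\LL$-frame. In mode $\mathsf f$, $T$ is a finite strict chain if $\LL=\GLt$, and is $(\omega,<)$ if $\LL=\Dz$.
\end{lem}

\begin{proof}
Let $D,s^*$ be the certificate. By Lemma~\ref{lem:blocks}, there is a block $B_0$ from $D$ to $D^+(s^*)$ with last state $s^*$. We construct a strict linear order $T$, a state at each instant, and a set $I$ of individuals, each choosing a type from the state at every instant, so that:
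\begin{enumerate}[label=(\roman*)]
\item every type of the state at any instant is chosen by some individual;
\item if an individual chooses $(t_u,d_u)$ at each $u$, then $d_u=\bigcup\{t_v\mid v\text{ is later than }u\}$.
\end{enumerate}
Let a variable hold at $(u,i)$ iff it belongs to the set $t_u$ chosen by $i$. By induction, the same equivalence holds for every $\alpha\in\Sigma$, using (i) for $\exists$ and (ii) for $\Diamond$. So $\varphi$ is satisfied at an instant carrying $s^*$.

If $\LL=\GLt$, then $D=\{\varnothing\}$. Take for $T$ the positions of $B_0$ in reverse order, and for $I$ its runs.

Let $\LL=\Dz$. By (B1) and Lemma~\ref{lem:blocks}, there is a block $B$ from $D$ to $D$ whose set of states is exactly $H$. Say that a run of $B$ \emph{serves} $\alpha$ if it is nonconstant or some $t_\xi$ contains $\alpha$. Whenever $\alpha\in d\in D$, some run ending with $d$ serves $\alpha$. To see this, take any run ending with $d$. If it is constant, take a run through the type given by (B2), say at position $\xi$, and splice it with the constant run at $\xi+1$.

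Put $B_n=B$ for $n\geq1$, and let $T$ be the $\omega$-sum of the reversed blocks $B_0,B_1,\dots$. Call a finite or infinite sequence $r_0,r_1,\dots$ of runs of these blocks \emph{compatible} if each $r_{n+1}$ ends with the value with which $r_n$ begins. Let $I$ be the set of infinite compatible sequences satisfying (ii).

Every run of $B_n$ is the last term of a compatible sequence $r_0,\dots,r_n$. To continue it, list $\Sigma$ as $\alpha_1,\alpha_2,\dots$ with each formula repeated infinitely often. For $m>n$, choose a compatible $r_m$ that serves $\alpha_m$ whenever $\alpha_m$ belongs to the value with which $r_m$ must end. These values can only decrease, so from some point on all the runs are constant, with the same value $d$. Each member of $d$ then occurs in infinitely many of the sets $t$. This gives (ii) for the resulting sequence, and hence (i).

In mode $\mathsf f$ all blocks are finite, so $T$ has the stated form.
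\end{proof}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[]
\item $\GLt\times\Sf=[\GLt,\Sf]+\Lin+\Barc$.
\item $\Dz\times\Sf=[\Dz,\Sf]+\Lin+\Barc$.
\item The logic of the products of finite strict chains with $\Sf$-frames is $[\GLt,\Sf]+\Lin+\Barc+\Fst$.
\item The logic of the products of $(\omega,<)$ with $\Sf$-frames is $[\Dz,\Sf]+\Lin+\Barc+\Fst$.
\end{enumerate}
\end{thm}

\begin{proof}
Soundness follows from Lemma~\ref{lem:sound}. If $\varphi$ is consistent with one of the four systems, let $\Sigma$ be its set of subformulae. By Theorem~\ref{thm:certificate}, $\varphi$ has a certificate. By Lemma~\ref{lem:product}, it is satisfied in a product of the required kind.
\end{proof}

We turn to the commutators. A \emph{scaffold} is an $\LL$-space with a valuation and a front $\mathcal F$. For $\uf\in\mathcal F$, let $d^+(\uf)$ be the set of $\alpha\in\Sigma$ such that the truth set of $\Dp\alpha$ belongs to $\uf$. The \emph{profile} of the scaffold is $\{d^+(\uf)\mid\uf\in\mathcal F\}$. An extension of a scaffold must preserve the valuation on the old points, but has its own front.

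\begin{lem}\label{lem:space}
If $\varphi$ has a certificate in mode $\mathsf c$, then $\varphi$ is satisfied in an $\LL$-space.
\end{lem}

\begin{proof}
\emph{Every basic profile $D$ is the profile of a scaffold.} For $\GLt$, take the empty space. For $\Dz$, let $X$ be the set of traces in $\Gamma_H$. Let a trace see its proper suffixes, and let $E$ relate traces with the same first state. Each point-generated $R$-subframe is a p-morphic image of $(\omega,<)$. Condition (LC) holds since every state recurs in every trace, and (RC) holds by (C2). Thus $X$ is a $\Dz$-space.

Let a variable hold at a trace iff it belongs to $t_0$. By induction, using (C1) for $\exists$, the type of a trace is $(t_0,d_0)$. Take the principal ultrafilters at the traces with $t_0\cup d_0\in D$. They satisfy (F1) by (C3), and (F2) since every state recurs. By (C1) and (C3), the profile is $D$.

\emph{If $D\Rightarrow_SD'$, then every scaffold with profile $D$ has an extension with profile $D'$.} We use induction on the derivation; reflexivity and transitivity are clear. For a step with state $s$, apply Lemma~\ref{lem:add} to
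\[
C=\{(\uf,t,d)\mid\uf\in\mathcal F,\ (t,d)\in s,\ d=d^+(\uf)\},
\]
with the projection onto $\mathcal F$. Let a variable hold at $(\uf,t,d)$ iff it belongs to $t$. Since the old profile is $D(s)$, every member of $\mathcal F$ and every type in $s$ is used. By induction on formulae, $(\uf,t,d)$ has type $(t,d)$. So the new profile is $D^+(s)$.

Suppose that $D(s)\Rightarrow_SD'$ is obtained by the limit rule from $G$. By (L1) and the induction hypothesis, there is a chain of extensions $X_0\subseteq X_1\subseteq\cdots$ of the given scaffold in which, for each $s'\in G$, infinitely many links are steps with state $s'$. Let $X$ be its union. Let $\mathcal F$ consist of the ultrafilters $\uf$ on $X$ that contain no $X_n$ and satisfy $d^+(\uf)\in D'$. By (L3), each $d\in D'$ is $d^+(w)$ for points $w$ outside any given $X_n$. Hence every $d\in D'$ is $d^+(\uf)$ for some $\uf\in\mathcal F$. If $U$ meets $X_n$, then $X\setminus X_n\subseteq\Diamond\exists U$, which gives (F2).

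For (F1), let $U\neq\varnothing$ and choose $w\in\Dp U$ with $d=d^+(w)$ maximal. Consider a step with state $s'\in G$ applied to some $X_n\ni w$. The front of $X_n$ has a member $\uf$ containing $\Dp\{w\}$, and then $d\subseteq d^+(\uf)$. There is at least one new point of the form $(\uf,t,d^+(\uf))$, and all such points lie in $\Diamond\{w\}\subseteq\Dp U$. By maximality, $d^+(\uf)=d$ and $t\subseteq d$ for each of them. So $d\in D(s')$, and $d$ does not move in $s'$. As $s'$ was arbitrary, (L2) gives $d\in D'$. We have also shown that $\{w'\in\Dp U\mid d^+(w')=d\}$ is contained in no $X_n$. This set therefore belongs to a member of $\mathcal F$, proving (F1).

Given a certificate, we thus obtain a scaffold with profile $D(s^*)$. One more step, with state $s^*$, produces a point satisfying $\varphi$.
\end{proof}

\begin{thm}\label{thm:decidable}
The logics $\LL^{\mathsf c}$, $\LL^{\mathsf o}$, and $\LL^{\mathsf f}$ are decidable. In particular, $\GLt\times\Sf$, $\Dz\times\Sf$, $[\GLt,\Sf]$, and $[\Dz,\Sf]$ are decidable.
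\end{thm}

\begin{proof}
Let $\Sigma$ be the set of subformulae of $\varphi$. By Theorem~\ref{thm:certificate} and Lemmas~\ref{lem:sound}, \ref{lem:product}, and \ref{lem:space}, $\varphi$ is consistent iff it has a certificate. There are finitely many states and profiles, so the relations $\Rightarrow_S$ can be computed as a least fixed point. All conditions in Definition~\ref{def:certificate} are then finite checks. For (C1), note that a vertex begins a trace iff it reaches a closed walk of positive length that meets every state of $H$, and along which each member of the (necessarily constant) value $d$ occurs in some $t$.
\end{proof}

Decidability in mode $\mathsf f$ was already known \cite{HWZ00,GKWZ03}. We end with the consequence for predicate logic. Let $\mathbf{QLB}$ be the least predicate extension of $\LL$ with the Barcan formula, and read each propositional variable as a unary predicate applied to a fixed individual variable.

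\begin{cor}
The one-variable fragment of $\mathbf{QLB}$ is $[\LL,\Sf]+\Lin+\Barc$. It properly contains $[\LL,\Sf]$.
\end{cor}

\begin{proof}
The fragment is a bimodal logic containing $[\LL,\Sf]$. It is contained in $\LL\times\Sf$ because $\mathbf{QLB}$ is sound for $\LL$-frames with constant domains. The predicate extension of $\mathbf{K4.3}$ with the Barcan formula is complete for transitive weakly connected frames with constant domains (see \cite[Thm.~7.4.7]{GSS09}). By Lemma~\ref{lem:sound}, it proves $\Lin$ and $\Barc$. Now apply Theorems~\ref{thm:main} and~\ref{thm:incomplete}.
\end{proof}

\begin{rmk}
Kurucz also asks the analogue of (Q2) with $\KK$ in place of $\Sf$, which is not settled here. Nor do we axiomatize the reflexive counterparts of our logics, such as $\mathbf{Grz.3}\times\Sf$. The transfer from $\mathbf{GL}$ to $\mathbf{Grz}$ in \cite{BK25} passes through the finite model property, so it does not apply directly.
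\end{rmk}

\end{document}
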